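\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\k{\Bbbk}
\newcommand{\vi}{{\sf (i)}\ }
\newcommand{\vii}{{\sf (ii)}\ }
\newcommand{\viii}{{\sf (iii)}\ }
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Biquantization of string topology]{Biquantization of the Lie Bialgebra\\ of String Topology\\ for Arbitrary Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $M$ be a closed oriented manifold with arbitrary fundamental group, and let $LM$ be its free loop space. We show that the Lie bialgebra on the rational equivariant homology of $LM$ is the classical limit of a Hopf algebra which is free over the polynomial ring $\Q[\hbar,h]$, with one parameter for the bracket and one for the cobracket. In characteristic $p\ge 5$ and dimension at least $4$ we construct such a Hopf algebra modulo $h^{p-1}$. In characteristic $2$ we show that there need not be one.
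\end{abstract}

\section{Introduction}

Let $M$ be a closed, connected, oriented smooth manifold of dimension $\m\ge1$, with arbitrary fundamental group, and write $LM$ for its space of free loops. By a theorem of Chas and Sullivan \cite{CS02}, the rational $S^1$-equivariant homology of $LM$ relative to the constant loops is an involutive Lie bialgebra. We construct a \emph{biquantization} of it. This is a Hopf algebra, free over the polynomial ring $\Q[\hbar,h]$, in which $\hbar$ deforms the product along the bracket and $h$ deforms the coproduct along the cobracket. We also treat the homology relative to a single constant loop, called the \emph{reduced equivariant homology}.

The problem goes back to Turaev \cite{Turaev}, who added a cobracket to Goldman's Lie algebra of curves on a surface \cite{Goldman} and obtained a biquantization from skein algebras. Schedler \cite{Schedler} quantized the analogous Lie bialgebra of a quiver by assigning heights to the letters of cyclic words. Chen, Eshmatov and Gan \cite{CEG} applied this method to a Poincar\'e duality model of $M$. Their main theorem is a one-parameter quantization of the reduced cyclic homology of a simply-connected open Frobenius algebra in characteristic zero, and hence of the reduced equivariant homology of $LM$ for simply-connected $M$. The method was later carried over to Koszul Calabi--Yau algebras \cite{CE,CEH}. A two-parameter version for quivers is given in \cite{CHLZ}, and is related to skein algebras in \cite{KaTs}. These constructions do not cover manifolds of dimension at least $3$ with general fundamental group.

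Our result is the following (cf.\ Theorems \ref{thm_conil} and \ref{thm_quant} and Proposition \ref{char2}).

\begin{theorem}\label{main_thm}
\vi Let $V$ be a counital DG open Frobenius algebra over a field $\k$ of characteristic zero, with no connectivity assumption. The cyclic homology of $V$, and the reduced cyclic homology if $V$ is coaugmented, has a biquantization over $\k[\hbar,h]$ whose antipode is an involution. It is the homology of a DG biquantization of the Connes complex.

\vii For every $M$, the Chas--Sullivan Lie bialgebra has a biquantization over $\Q[\hbar,h]$ whose antipode is an involution, and which is natural for orientation-preserving diffeomorphisms. The reduced equivariant homology has a biquantization whenever $\m\ge4$ or $M$ is simply-connected. In each case, if $\m\ge3$, the coproduct of a homology class of degree $j$ has degree at most $j/(\m-2)$ in $h$.

\viii Over a field of characteristic $p\ge5$, the reduced equivariant homology of $LM$ has a biquantization modulo $h^{p-1}$ for every $M$ with $\m\ge4$. Over a field of characteristic $2$, the equivariant homology for the torus of any dimension has no biquantization, even modulo $h$.
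\end{theorem}

Biquantizations are defined in Definition \ref{def_biq}. Setting $\hbar=1$ gives a quantization over $\k[h]$ in the sense of \cite{CEG}. Freeness adds something even when $M$ is simply-connected. The Hopf algebra of \cite{CEG} is the homology of a DG algebra with heights. To compute its reduction modulo $h$ one needs that homology to have no $h$-torsion, a point which is not addressed there and which we cannot decide. Here the differential does not involve $h$, so the question does not arise.

We do not use heights. The proof shows that the cobracket is conilpotent, and that this makes a universal quantization formula terminate. The algebraic tools are due to others. Etingof and Kazhdan \cite{EK} quantized all Lie bialgebras over $\k[[h]]$, and we use \v Severa's version \cite{Severa} of their theorem. Etingof and Gelaki \cite[\S4]{EG} observed that the Etingof--Kazhdan series terminate for prounipotent Poisson groups. In the ungraded one-parameter case, this is the polynomiality statement of Theorem \ref{thm_quant}. Kassel and Turaev \cite{KT} constructed biquantizations of finite-dimensional Lie bialgebras, with one of the two parameters formal. The square of the Etingof--Kazhdan antipode is computed in \cite[Appendix A]{EK3}. Conilpotent Lie coalgebras are the spiral ones of \cite{Turaev}, and the use of length to control the cobracket follows \cite{GH}. What we add is the two-parameter polynomial construction for DG Lie bialgebras, its compatibility with homology, its truncated form in characteristic $p$, and the application to all closed oriented manifolds.

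Two questions are left open. We do not know whether a biquantization to all orders exists in odd characteristic. Also, our Hopf algebra is built from a Drinfeld associator, and we do not compare it with the skein algebra of \cite{Turaev} or with the algebra of \cite{CEG}. In particular, the problem of a geometric description raised in \cite{CEG} remains.

Section \ref{homology} recalls the Lie bialgebras to be quantized, and Section \ref{conil} proves that they are conilpotent. In Section \ref{quantization} we construct the Hopf algebra and prove Theorem \ref{main_thm}.

\section{Cyclic and equivariant homology}\label{homology}

Complexes are graded homologically, and $C[1]$ is $C$ with degrees lowered by one. Koszul signs are suppressed or written $\pm$, and $\sigma$ denotes the graded transposition. A Lie bialgebra $L$ has a bracket $\{\,,\,\}$ of degree $0$ and a cobracket $\delta(x)=x'\ot x''$ of even degree (summation understood), subject to
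\begin{equation}\label{cocycle}
\delta\{x,y\}=x\cdot\delta(y)-y\cdot\delta(x).
\end{equation}
The dot denotes the adjoint action. We call $L$ \emph{involutive} if $\{\,,\,\}\circ\delta=0$.

\subsection{Cyclic homology of Frobenius algebras}
A \emph{counital DG open Frobenius algebra} of degree $\m$ is a cocommutative DG coalgebra $V$ with counit $\eps$, together with a commutative DG product of degree $-\m$ for which the coproduct is a map of $V$-bimodules. Its \emph{Connes complex} is the space of cyclically invariant tensors in the direct sum $\bigoplus_{n\ge1}V[1]^{\ot n}$. The differential applies either the differential of $V$ or the coproduct to one letter. Let $L(V)$ be this complex shifted down by $\m-2$, and write $[a_1|\cdots|a_n]$ for the sum of the cyclic rotations of a word. For $\alpha=[a_1|\cdots|a_n]$ and $\beta=[b_1|\cdots|b_r]$ put
\begin{align*}
\{\alpha,\beta\}&=\sum_{i,j}\pm\eps(a_ib_j)\,[a_{i+1}|\cdots|a_{i-1}|b_{j+1}|\cdots|b_{j-1}],\\
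\delta(\alpha)&=\sum_{i<j}\pm\eps(a_ia_j)\,[a_{j+1}|\cdots|a_{i-1}]\wedge[a_{i+1}|\cdots|a_{j-1}].
\end{align*}
Indices are read cyclically, and the empty word is zero.

These operations make $L(V)$ an involutive DG Lie bialgebra \cite[\S3]{CEG}. The verification there concerns words of finite length; simple connectivity serves only to replace direct products by direct sums.

Suppose that $V$ has a coaugmentation $\eta$. The words with all letters in $\ker\eps$ span a DG Lie sub-bialgebra $\bar L(V)$, because the terms of the differential containing $\eta(1)$ cancel in pairs around the word. Up to the shift, the homologies of $L(V)$ and $\bar L(V)$ are the \emph{cyclic} and \emph{reduced cyclic homology} of $V$.

\begin{theorem}[{\cite[\S2]{CEG}, using \cite{LS}}]\label{model}
If $M$ is simply-connected, there is such a coaugmented $V$ over $\Q$ with
$H_*(\bar L(V))\cong H^{S^1}_*(LM,\mathrm{pt};\Q)[\m-2]$.
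\end{theorem}

\subsection{Equivariant homology of the loop space}
Let $\mathsf M$ and $\mathsf E$ be the transfer and the projection in the Gysin sequence relating $H^{S^1}_*(LM)$ and $H_*(LM)$. The string bracket of \cite{CS99} is $\{x,y\}=\pm\mathsf E(\mathsf Mx\bullet\mathsf My)$, where $\bullet$ is the loop product.

\begin{theorem}[Chas and Sullivan \cite{CS02}]\label{thm_CS}
For every $M$, the space $H^{S^1}_*(LM,M;\Q)[\m-2]$ is an involutive Lie bialgebra under the string bracket and a cobracket of degree $2(2-\m)$.
\end{theorem}

We need one feature of this cobracket. A class $x$ is represented by a compact family of closed curves in general position. Then $\delta(x)$ is represented by the pairs of curves obtained by cutting the curves of the family at their self-intersections, modulo pairs with a constant member.

\begin{theorem}[Latschev and Oancea {\cite[Theorem D]{LO}}]\label{thm_LO}
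Let $\m\ge4$ and let $\k$ be any field. Then
$\big(H_*^{S^1}(LM;\k)/\chi(M)[\mathrm{pt}]\big)[\m-2]$
is a Lie bialgebra under the string bracket and a cobracket $(\mathsf E\ot\mathsf E)\circ\lambda\circ\mathsf M$ of degree $2(2-\m)$. Here $\lambda$ is the loop coproduct, which in general depends on an auxiliary choice.
\end{theorem}

The image of $H^{S^1}_*(\mathrm{pt})$ is killed by $\mathsf M$, so it is central and killed by $\delta$. Dividing by it gives a Lie bialgebra structure on the reduced equivariant homology, for every $M$ with $\m\ge4$ and every field.

\section{Conilpotency of the Lie bialgebra}\label{conil}

\subsection{Weight filtrations}
Put $\delta^{(0)}=\id$ and $\delta^{(n+1)}=(\delta^{(n)}\ot\id)\circ\delta$.

\begin{definition}
A Lie bialgebra $L$ is \emph{conilpotent} if each element is killed by some $\delta^{(n)}$. A \emph{weight filtration} on $L$ is an exhaustive filtration $0=W_{-1}\subset W_0\subset W_1\subset\cdots$ by graded subspaces such that
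\[
\{W_a,W_b\}\subset W_{a+b},\qquad \delta(W_a)\subset\sum_{b+c=a-1}W_b\ot W_c .
\]
The $W_a$ are not required to be subcomplexes.
\end{definition}

\begin{lemma}\label{weights}
A Lie bialgebra is conilpotent if and only if it has a weight filtration.
\end{lemma}

\begin{proof}
A weight filtration gives $\delta^{(a+1)}(W_a)=0$. Conversely, let $L$ be conilpotent and put $W_a=\ker\delta^{(a+1)}$. The graded dual of $L$ is a Lie algebra. Let $\Gamma_1\supset\Gamma_2\supset\cdots$ be its lower central series, so that $W_{i-2}$ is the annihilator of $\Gamma_i$.

Let $x\in W_a$. Since $[\Gamma_i,\Gamma_j]\subset\Gamma_{i+j}$, the tensor $\delta(x)$ is annihilated by $\Gamma_i\ot\Gamma_j$ when $i,j\ge1$ and $i+j=a+2$. For all such $i,j$ we therefore have
\[
\delta(x)\in W_{i-2}\ot L+L\ot W_{j-2}.
\]
Expand $\delta(x)$ in a basis adapted to the filtration. Suppose that a term has factors of exact weights $b,c$ with $b+c\ge a$. Then we can choose $i\le b+1$ and $j\le c+1$ as above, a contradiction. This proves the condition on $\delta$.

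For the bracket we use induction on $a+b$. Let $x\in W_a$ and $y\in W_b$. By \eqref{cocycle}, the first tensor factors of $\delta\{x,y\}$ lie in
\[
\{W_a,W_{b-1}\}+W_{b-1}+\{W_b,W_{a-1}\}+W_{a-1}\subset W_{a+b-1}.
\]
Hence $\delta^{(a+b+1)}\{x,y\}=0$.
\end{proof}

\begin{theorem}\label{thm_conil}
\vi The Lie bialgebras $L(V)$ and $\bar L(V)$ and their homologies are conilpotent.

\vii Let $\m\ge3$, and let $L=H[\m-2]$ be a Lie bialgebra with $H$ non-negatively graded and $\delta$ of degree $2(2-\m)$. Then
\[
W_a=\bigoplus_{j<(a+1)(\m-2)}H_j
\]
is a weight filtration.

\viii The Lie bialgebra of Theorem \ref{thm_CS} is conilpotent in every dimension.
\end{theorem}

\subsection{Proof of conilpotency}
\vi Applying $\delta^{(n)}$ deletes $2n$ letters and leaves $n+1$ nonempty words. So it kills words of length at most $3n$. By the K\"unneth formula, the class of a cycle killed by $\delta^{(n)}$ is again killed by $\delta^{(n)}$.

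\vii Put $d=\m-2$. In the grading of $H$, both operations lower the total degree by $d$. If $j<(a+1)d$ and $j'<(b+1)d$, then $j+j'-d<(a+b+1)d$, which is the condition on the bracket. If $j<(a+1)d$ and $j_1+j_2=j-d$, then $\lfloor j_1/d\rfloor+\lfloor j_2/d\rfloor\le a-1$, which is the condition on the cobracket.

\viii Embed $M$ in a Euclidean space and put $H=H_*^{S^1}(LM,M;\Q)$. Let $\Lambda_\ell\subset LM$ be the open invariant subspace of loops of length less than $\ell$. Let $F_\ell\subset H$ be the image of $H_*^{S^1}(\Lambda_\ell,M)$. These subspaces exhaust $H$.

Let $P$ be the retraction of a tubular neighborhood onto $M$. Choose $\rho>0$ so that this neighborhood contains the convex hull of every loop in $\Lambda_\rho$. The homotopy
\[
\gamma\longmapsto P\circ\Big((1-s)\gamma+s\int_{S^1}\gamma\Big),\qquad 0\le s\le1,
\]
is equivariant, fixes the constant loops, and moves $\Lambda_\rho$ into $M$. Hence $F_\rho=0$.

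Now let $x\in F_\ell$ with $\ell>\rho$. Since $\Lambda_\ell$ is open, $x$ has a representative in general position inside $\Lambda_\ell$. So $\delta(x)$ is carried by pairs $(\alpha,\beta)$ of total length less than $\ell$. Such a pair has $\alpha\in\Lambda_{\ell-\rho}$ or $\beta\in\Lambda_\rho$. Therefore $\delta(x)$ maps to zero in
\begin{multline*}
H_*^{S^1\times S^1}\big(LM\times LM,\ \Lambda_{\ell-\rho}\times LM\cup LM\times\Lambda_\rho\big)\\
=H_*^{S^1}(LM,\Lambda_{\ell-\rho})\ot H_*^{S^1}(LM,\Lambda_\rho).
\end{multline*}
The maps from $H$ to the two factors have kernels $F_{\ell-\rho}$ and $F_\rho=0$. It follows that $\delta(F_\ell)\subset F_{\ell-\rho}\ot H$. By induction, $\delta^{(n)}$ kills $F_{(n+1)\rho}$. \qed

\section{Biquantization of the Lie bialgebra}\label{quantization}

\subsection{Construction of the Hopf algebra}\label{construction}
For a DG Lie bialgebra $L$ over $\k$, let $U_\hbar(L)$ be the quotient of the tensor algebra $T(L)[\hbar]$ by the relations $xy-yx=\hbar\{x,y\}$. It is a cocommutative Hopf algebra, with structure maps $\mu_0,\Delta_0,S_0,\eps$. We give $\hbar$ degree $0$, and $h$ the degree opposite to that of $\delta$. The following definition is modelled on \cite{Turaev,KT}.

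\begin{definition}\label{def_biq}
A \emph{biquantization} of $L$ is a DG Hopf algebra $A$ over $\k[\hbar,h]$, free as a module, with an isomorphism of DG Hopf algebras $A/hA\cong U_\hbar(L)$, such that $A/\hbar A$ is commutative and
\[
\frac1h\big(\Delta(X)-\Delta^{\rm op}(X)\big)\equiv\delta(x)\mod h
\]
for every lift $X\in A$ of an element $x\in L$. A biquantization \emph{modulo $h^N$} is defined in the same way over $\k[\hbar,h]/(h^N)$, with the last condition omitted if $N=1$.
\end{definition}

\begin{theorem}\label{thm_quant}
Let $L$ be a DG Lie bialgebra over a field $\k$.

\vi If $\operatorname{char}\k=0$ and $L$ is conilpotent, then $A(L)=U_\hbar(L)[h]$, with the differential induced from $L$, carries the structure of a biquantization, functorially in $L$. If $x\in W_a$ for some weight filtration, then $\Delta(x)$ has degree at most $a$ in $h$. Moreover $H_*(A(L))=A(H_*(L))$ as Hopf algebras.

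\vii If $\operatorname{char}\k=p\ge5$, then $U_\hbar(L)[h]/(h^{p-1})$ carries the structure of a biquantization modulo $h^{p-1}$, functorially in $L$.

\viii In both cases, if $L$ is involutive then the antipode is $S_0$, and so it is an involution.
\end{theorem}

We follow \cite[\S\S3--5]{Severa}. That paper works over a field of characteristic zero, so we check its hypotheses in our setting. Put $N=\infty$ in case \vi and $N=p-1$ in case {\sf (ii)}. For $N=\infty$, calculations modulo $h^N$ mean calculations with power series in $h$.

Let $K=\k[\hbar]$. Let $\g=L[\hbar]$, with bracket $[\,,\,]=\hbar\{\,,\,\}$ and cobracket $\delta$, and put $U=U(\g)=U_\hbar(L)$. Since $6$ is invertible, the PBW theorem shows that $U$ is free over $K$, and $U/\hbar U$ is the graded symmetric algebra $S(L)$. Tensor products are now taken over $K$. Only parities matter for signs, and all maps below are even chain maps.

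A \emph{dimodule} is a DG $\g$-module $X$ with a map $\varrho:X\to\g\ot X$, written $\varrho(v)=v_{-1}\ot v_0$, such that
\begin{align}
\varrho(xv)&=x'\ot x''v+x\cdot\varrho(v)\qquad(x\in\g),\label{D1}\\
(\delta\ot\id)\varrho&=(\id-\sigma_{12})(\id\ot\varrho)\varrho.\label{D2}
\end{align}
Dimodules form a symmetric monoidal category, the action and $\varrho$ being extended to tensor products by the Leibniz rule. Define $t:X\ot Y\to X\ot Y$ by
\[
t(v\ot w)=v_0\ot v_{-1}w+w_{-1}v\ot w_0 .
\]

\begin{lemma}\label{dimod}
\vi The map $t$ is a morphism of dimodules.

\vii The left regular module $U$ has a unique dimodule structure with $\varrho(1)=0$. The maps $\Delta_0$ and $\eps$ are morphisms of dimodules, and $t\Delta_0=0$.
\end{lemma}

\begin{proof}
\vi Put $r(v\ot w)=v_0\ot v_{-1}w$, so that $t=r+\sigma r\sigma$. From \eqref{D1} and \eqref{D2} we get
\begin{align*}
r\big(x\cdot(v\ot w)\big)-x\cdot r(v\ot w)&=x''v\ot x'w,\\
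\varrho\, r(v\ot w)-(\id\ot r)\varrho(v\ot w)&=[v_{-1},w_{-1}]\ot v_0\ot w_0 .
\end{align*}
Both right-hand sides change sign when $r$ is replaced by $\sigma r\sigma$.

\vii By \eqref{cocycle}, the rule $x(z,u)=(x\cdot z+x'\ot x''u,\ xu)$ makes $(\g\ot U)\oplus U$ a $\g$-module. Define $\varrho$ by $u\cdot(0,1)=(\varrho(u),u)$. This is the unique solution of \eqref{D1} with $\varrho(1)=0$.

Let $\Theta$ be the difference of the two sides of \eqref{D2}. Expanding with \eqref{D1} and \eqref{cocycle} gives
\[
\Theta(xu)-x\cdot\Theta(u)=\big((\delta\ot\id)\delta(x)-(\id-\sigma_{12})(\id\ot\delta)\delta(x)\big)(1\ot1\ot u),
\]
which vanishes by the co-Jacobi identity. As $\Theta(1)=0$, we have $\Theta=0$.

For a module map $f$ between dimodules, \eqref{D1} shows that $\varrho f-(\id\ot f)\varrho$ is again a module map. For $f=\Delta_0$ or $f=\eps$ it kills the generator $1$, so it is zero. The module map $t\Delta_0$ vanishes for the same reason.
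\end{proof}

Write $t_{ij}$ for $t$ acting on the factors $i,j$ of a tensor product. The map $t$ is natural, commutes with $\sigma$, and satisfies $t_{X\ot Y,Z}=t_{13}+t_{23}$. With Lemma \ref{dimod}{\sf (i)}, this gives the infinitesimal braid relations
\begin{equation}\label{braid}
[t_{ij},t_{ik}+t_{jk}]=0,\qquad[t_{ij},t_{kl}]=0\qquad(i,j,k,l\text{ distinct}).
\end{equation}

Recall that a \emph{Drinfeld associator} is a series $\Phi(a,b)=1+(\text{terms of degree}\ge2)$ in two noncommuting variables satisfying the pentagon and hexagon identities of \cite{Drinfeld}. These identities are taken in the algebras presented by \eqref{braid}, and say that the operators
\begin{equation}\label{constraints}
\Phi(ht_{12},ht_{23}),\qquad\beta=\sigma e^{ht/2}
\end{equation}
are the associativity constraint and the braiding of a braided monoidal category. By a theorem of Alekseev, Podkopaeva and \v Severa \cite{APS}, there is a rational associator whose coefficients in degree $n$ lie in $\Z[1/(n+1)!]$. We fix one.

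Modulo $h^N$, the operators \eqref{constraints} are then defined over $\k$. They still satisfy the pentagon and hexagon identities. Indeed, the rings presented by \eqref{braid} over $\Z$ are torsion-free, being additively tensor products of free algebras, so the identities in degrees below $p-1$ hold over $\Z_{(p)}$. We obtain a braided monoidal category $\mathcal D$. Its objects are the dimodules, and its morphisms are series in $h$, modulo $h^N$, of dimodule maps.

Consider the following isomorphisms in $\mathcal D$:
\begin{align*}
\Psi&:(X_1\ot X_2)\ot(X_3\ot X_4)\to(X_1\ot X_3)\ot(X_2\ot X_4),\\
\Psi'&:(X_1\ot(X_2\ot X_3))\ot X_4\to(X_1\ot X_2)\ot(X_3\ot X_4).
\end{align*}
The first is composed of associativity constraints and one braiding $\beta_{X_2,X_3}$, and the second of associativity constraints alone. Take all $X_i=U$, and put $\pi(u\ot v)=S_0(u)v$. Define, modulo $h^N$,
\begin{equation}\label{formulas}
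\begin{aligned}
\Delta(v)&=(\pi\ot\pi)\,\Psi\big(1\ot1\ot\Delta_0(v)\big),\\
\tau(u\ot v)&=(\pi\ot\pi)\,\Psi'\big(S_0(u)\ot1\ot1\ot v\big),\\
\mu&=\mu_0\circ\tau^{-1},\\
S(v)&=\pi\beta(1\ot v).
\end{aligned}
\end{equation}
The inverse exists because $\tau\equiv\id$ modulo $h$. These formulas are natural in $L$, and they are homogeneous because $ht$ has degree $0$. The remainder of the proof of Theorem \ref{thm_quant} occupies \S\S\ref{hopf}--\ref{passage}.

\subsection{Proof of the Hopf identities}\label{hopf}
We use the following categorical result.

\begin{theorem}[{\v Severa \cite[Theorem 1]{Severa}}]\label{thm_Severa}
Let $F:\mathcal D\to\mathcal C$ be a braided comonoidal functor between braided monoidal categories, and let $U$ be a cocommutative coalgebra in $\mathcal D$. Suppose that the counit induces an isomorphism $F(U)\to\mathbf 1$, and that for all $X,Y$ the coproduct of $U$ induces an isomorphism
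\[
\tau_{X,Y}:F((X\ot U)\ot Y)\to F(X\ot U)\ot F(U\ot Y).
\]
Then $F(U\ot U)$ is a Hopf algebra. Its coalgebra structure is induced by that of $U\ot U$, its product is $F(\id\ot\eps\ot\id)\circ\tau_{U,U}^{-1}$, its unit is induced by the coproduct of $U$, and its antipode is $F(\beta)$.
\end{theorem}

Let $\mathcal C$ be the symmetric monoidal category of complexes of $K$-modules, with morphisms extended by $h$ in the same way as for $\mathcal D$. Put $F(X)=X/\g X$. The projections $F(X\ot Y)\to F(X)\ot F(Y)$ kill the image of $t$, and the projections for three factors kill the images of all $t_{ij}$. Hence $F$ is braided comonoidal for the constraints \eqref{constraints}.

By Lemma \ref{dimod}{\sf (ii)}, $t$ vanishes on the image of $\Delta_0$, and $t_{12}$ and $t_{23}$ vanish on the image of the iterated coproduct. So $U$ is a cocommutative coalgebra in $\mathcal D$.

For any $\g$-module $Z$, the map $z\mapsto[1\ot z]$ is an isomorphism $Z\to F(U\ot Z)$, with inverse $[u\ot z]\mapsto S_0(u)z$. Thus $F(U)=K$, and the source and target of $\tau_{X,Y}$ are both identified with $X\ot Y$. Modulo $h$ the map $\tau_{X,Y}$ is the identity, so it is invertible.

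Theorem \ref{thm_Severa} therefore applies. Identify $F(U\ot U)$ with $U$ by $\pi$, and identify $U\ot U$ with $F(U^{\ot3})$ by $u\ot v\mapsto[S_0(u)\ot1\ot v]$. The structure maps become those of \eqref{formulas}, with the unit and counit of $U$. So $(\mu,\Delta,S)$ satisfy the Hopf identities modulo $h^N$.

\subsection{Proof of polynomiality}\label{poly}
Call a map between tensor powers of $U$ \emph{elementary} if it is a permutation, one of the $t_{ij}$, or one of $\mu_0,\Delta_0,S_0,\eps$ and the unit applied to some of the factors.

\begin{lemma}\label{shape}
The coefficient of $h^n$ in each of $\mu$, $\Delta$, $S$ is a finite linear combination, independent of $L$, of composites of elementary maps. Exactly $n$ maps in each composite are of the form $t_{ij}$.
\end{lemma}

\begin{proof}
This holds for the operators \eqref{constraints} and their inverses, hence for $\Delta$, $S$ and $\tau$. Write $\tau=\id+\sum_{n\ge1}h^n\tau_n$. Then $\tau^{-1}=\sum_{j\ge0}(-\sum_{n\ge1}h^n\tau_n)^j$ has the same property, and so does $\mu$.
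\end{proof}

Now let $\operatorname{char}\k=0$ and let $L$ be conilpotent. Choose a weight filtration, by Lemma \ref{weights}. Let $W_aU$ be the $K$-span of the products $x_1\cdots x_r$, $r\ge0$, with $x_i\in W_{a_i}$ and $\sum a_i\le a$. Filter tensor products by total weight. These filtrations are exhaustive and vanish in negative weights.

The elementary maps other than the $t_{ij}$ do not raise weight. The map $\varrho$ lowers weight by at least one. This follows from \eqref{D1} by induction on $r$, since $\varrho(1)=0$, the cobracket lowers weight, and the bracket does not raise it. Hence each $t_{ij}$ lowers weight by at least one.

By Lemma \ref{shape}, the coefficient of $h^n$ in $\mu$, $\Delta$ or $S$ vanishes on elements of weight less than $n$. So on an element of weight at most $a$, each of these series is a polynomial of degree at most $a$. They therefore define $K[h]$-linear operations on $A(L)=U[h]$. The Hopf identities hold there because they hold as identities of power series. The module $A(L)$ is free over $\k[\hbar,h]$ because $U$ is free over $K$.

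\subsection{Proof of the biquantization}
We return to both cases. Modulo $h$, the formulas \eqref{formulas} give $\mu_0$, $\Delta_0$ and $S_0$. For $x\in L$ we have $\varrho(x)=\delta(x)$, and so
\[
\beta(1\ot x)\equiv x\ot1-\tfrac h2\delta(x)\mod h^2.
\]
The associator has no linear terms. Since $\pi(1\ot y)=y$ and $\pi(y\ot1)=-y$ for $y\in L$, we obtain
\[
\Delta(x)\equiv x\ot1+1\ot x+\tfrac h2\,\delta(x)\mod h^2 .
\]
This is the required condition on $\Delta-\Delta^{\rm op}$ for the lift $X=x$. Changing the lift by a multiple of $h$ has no effect, because $\Delta_0$ is cocommutative.

It remains to show that the product is commutative modulo $\hbar$. There $U$ becomes $S(L)$, and \eqref{D1} becomes
\[
\varrho(x_1\cdots x_r)=\sum_i\pm\, x_i'\ot x_1\cdots x_i''\cdots x_r .
\]
Apply an elementary map to a tensor product of monomials. The result is a signed sum indexed by choices which depend only on the lengths of the monomials. In each summand of a $t_{ij}$, one letter $y$ is replaced by the two letters of $\delta(y)=y'\ot y''$, and the letters are redistributed among the factors. The other elementary maps only redistribute letters, or give zero.

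Consider a composite occurring in the coefficient of $h^n$ in $\mu$, with $n\ge1$. Its target is the single factor $S(L)$. The two letters created by the last $t_{ij}$ are not split again, so every summand has a factor $y'y''$. This factor is zero in $S(L)$, because $\delta$ is skew-symmetric. Hence $\mu\equiv\mu_0$ modulo $\hbar$, and $\mu_0$ is commutative modulo $\hbar$.

\subsection{The antipode}
Let $L$ be involutive, and put $c(u)=u_{-1}u_0$ for $u\in U$. By \eqref{D1},
\[
c(xu)=x'x''u+[x,u_{-1}]u_0+u_{-1}xu_0=\tfrac12[x',x'']u+x\,c(u)=x\,c(u).
\]
As $c(1)=0$, it follows that $c=0$. Therefore
\[
\pi t(u\ot v)=-S_0(c(u))\,v-S_0(u)\,c(v)=0 .
\]
Since $\beta=e^{ht/2}\sigma$, we get $\pi\beta=\pi\sigma$, that is, $S=S_0$.

\subsection{Passage to homology}\label{passage}
Let $\operatorname{char}\k=0$. Symmetrization is an isomorphism of complexes $S(L)[\hbar]\to U$. Hence $H_*(U^{\ot r})=U_\hbar(H_*(L))^{\ot r}$, and this module is spanned by classes of tensor products of monomials in cycles. In particular, $H_*(A(L))=U_\hbar(H_*(L))[h]$ as a module.

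The maps $\mu_0,\Delta_0,S_0,\eps$ induce the corresponding maps for $H_*(L)$. The map induced by $\varrho$ kills $1$ and satisfies \eqref{D1}, so by uniqueness it is the map $\varrho$ for $H_*(L)$. Thus each elementary map induces its counterpart for $H_*(L)$, which is again conilpotent. By Lemma \ref{shape}, $H_*(A(L))=A(H_*(L))$ as Hopf algebras. This completes the proof of Theorem \ref{thm_quant}. \qed

\subsection{Characteristic two}

\begin{proposition}\label{char2}
Let $M=\R^\m/\Z^\m$ and $\operatorname{char}\k=2$. Let $L$ be the shifted equivariant homology of $LM$ with coefficients in $\k$, relative either to a point or to the constant loops. Then $L$ has a homogeneous element $x$ with $\{x,x\}\ne0$. Consequently, $L$ does not embed in the commutator algebra of any associative algebra, and it has no biquantization modulo $h$.
\end{proposition}

\begin{proof}
For $n=1,2$, let $T_n\cong M$ be the space of loops $\theta\mapsto q+n\theta e_1$ with $q\in M$. It is an equivariant deformation retract of its component of $LM$, and that component contains no constant loop. The circle acts on $T_n$ by translating the first coordinate at speed $n$. So the homotopy quotient is $B(\Z/n)\times T^{\m-1}$, where $T^{\m-1}$ is the torus of the remaining coordinates.

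Let $x$ be the fundamental class of $T_1/S^1=T^{\m-1}$. Then $\mathsf Mx=[T_1]$. Evaluation at the base point is a diffeomorphism $T_1\to M$, so $[T_1]\bullet[T_1]=[T_2]$. The first circle factor of $T_2$ maps to the generator of $\pi_1B(\Z/2)$. Hence
\[
\{x,x\}=\mathsf E[T_2]=w\times[T^{\m-1}]\ne0,
\]
where $w$ generates $H_1(B(\Z/2);\k)$.

In characteristic $2$, the commutator of an element with itself is zero, which proves the claim about embeddings. In $U_\hbar(L)$ we have $\hbar\{x,x\}=0$, although $\{x,x\}$ is nonzero even in $U_\hbar(L)/(\hbar)=S(L)$. So $U_\hbar(L)$ is not free over $\k[\hbar]$.
\end{proof}

\subsection{Proof of Theorem \ref{main_thm}}
\vi The DG Lie bialgebras $L(V)$ and $\bar L(V)$ are involutive, and they are conilpotent by Theorem \ref{thm_conil}{\sf (i)}. Apply parts \vi and \viii of Theorem \ref{thm_quant}.

\vii The Chas--Sullivan Lie bialgebra is involutive, is preserved by orientation-preserving diffeomorphisms, and is conilpotent by Theorem \ref{thm_conil}{\sf (iii)}. So Theorem \ref{thm_quant} gives the first assertion. For simply-connected $M$, the reduced equivariant homology is covered by part \vi and Theorem \ref{model}. For $\m\ge4$ it is a Lie bialgebra by Theorem \ref{thm_LO} and the paragraph following it, and it is conilpotent by Theorem \ref{thm_conil}{\sf (ii)}.

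If $\m\ge3$, a class of degree $j$ lies in $W_{\lfloor j/(\m-2)\rfloor}$ for the filtration of Theorem \ref{thm_conil}{\sf (ii)}. This gives the bound on the degree in $h$.

\viii Apply Theorem \ref{thm_quant}{\sf (ii)} to the reduced equivariant homology, which is a Lie bialgebra over every field when $\m\ge4$. The last assertion is Proposition \ref{char2}. \qed

\end{document}
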